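# A short proof of the smeary central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the Eltzner–Huckemann central limit theorem for generalized Fréchet means, under its original hypotheses. We divide the first-order remainder of the loss by a polynomial weight and compare it, one observation at a time, with a sum of one-dimensional Brownian motions. This single estimate gives both the rate and the limit law. The proof uses no entropy bound, chaining, peeling or functional limit theorem. It works for every exponent $r>1$ and every strictly convex, homogeneous $C^1$ leading term.

## 1. The theorem, earlier proofs, and what is new

### The theorem

Let $P,Q$ be separable topological spaces and let $\tilde\rho:P\times Q\to[0,\infty)$ be continuous. Let $X,X_1,X_2,\dots$ be i.i.d. in $Q$. Eltzner and Huckemann [1, Assumptions 2, 3, 4, 6] assume the following.

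- **(E1)** The function $p\mapsto \mathbb E\tilde\rho(p,X)$ has a finite minimum, attained only at $\mu$. Measurable minimizers $\mu_n$ of $p\mapsto\sum_{i\le n}\tilde\rho(p,X_i)$ converge to $\mu$ in probability.
- **(E2)** A neighbourhood of $\mu$ is an $m$-dimensional Riemannian manifold, with chart $\exp_\mu$ defined on a neighbourhood $U$ of $0\in\mathbb R^m$. Put $\rho(x,q)=\tilde\rho(\exp_\mu x,q)$ and $F(x)=\mathbb E\rho(x,X)$. Put $x_n=\exp_\mu^{-1}\mu_n$, or $x_n=0$ if $\mu_n$ lies outside the chart.
- **(E3)** Almost surely, $\rho(\cdot,X)$ is differentiable at $0$, with gradient $\xi(X)$. For all $x,y\in U$, almost surely $|\rho(x,X)-\rho(y,X)|\le L(X)|x-y|$, where $\mathbb EL(X)^2<\infty$.
- **(E4)** For a real $r\ge2$, a rotation $R$ and an invertible matrix $T=\operatorname{diag}(T_1,\dots,T_m)$,
$$F(x)=F(0)+\sum_jT_j|(Rx)_j|^r+o(|x|^r).$$

Write $\Sigma=\operatorname{Cov}\xi(X)$ and $\psi(y)=(\operatorname{sign}(y_j)|y_j|^{r-1})_{j\le m}$.

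**Theorem 1** ([1, Theorem 11]). *Under (E1)–(E4),*
$$\sqrt n\,\psi(Rx_n)\xrightarrow{d}Y\sim\mathcal N\big(0,\;r^{-2}T^{-1}R\Sigma R^{\top}T^{-1}\big),\qquad n^{1/(2r-2)}Rx_n\xrightarrow{d}\psi^{-1}(Y).$$

Numbering in [1] refers to the January 2018 arXiv version. The statement printed there has $\Sigma$ in place of $R\Sigma R^\top$, and $R^\top x_n$ in the second limit. These are misprints: the proof in [1] arrives at the form above. The Euclidean mean, where $r=2$, $T=I$ and $R$ is arbitrary, shows that the correction is needed.

### Earlier proofs

The proof in [1] adapts van der Vaart's proof for $r=2$ [11, Theorem 5.23]. It imports two substantial results.

1. **A preliminary rate** for $x_n$, obtained by peeling into dyadic shells and applying a bracketing maximal inequality [11, Theorem 5.52 and Corollary 5.53].
2. **A uniform expansion** at that rate, obtained from a Donsker theorem for classes that change with $n$ [11, Lemma 19.31 and Theorem 19.28].

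Both rest on chaining with brackets. This is the simplest earlier proof I know at full strength.

Recent work uses the same machinery. Pal [9] shortens the proof of a nondegenerate Fréchet mean CLT by reducing it to [11, Theorem 5.23], and notes that bracketing entropy remains inside that citation. Nakabayashi [8] proves that $\sqrt n\,\nabla F(x_n)$ is asymptotically normal, and obtains anisotropic rates not treated here. That proof uses the bracketing CLT. It also assumes semiconcavity or semiconvexity, more than two moments of $L$, and $F\in C^{1,\alpha}$, so it does not contain Theorem 1. Elementary arguments are known for losses that are convex in the parameter [2], but Theorem 1 does not assume this.

### What is new

The contribution is the proof. It replaces both imported results by one application of an inequality proved in full below. The only distributional limit theorem it needs is the classical CLT in $\mathbb R^m$. It gives the following more general statement.

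Let $K\subset\mathbb R^m$ be a closed axis-parallel cube centred at $0$. Let $\rho:K\times Q\to\mathbb R$ be continuous in $x$ and measurable in $q$, with $\rho(0,X)$ integrable. Fix $r>1$ and set
$$F(x)=\mathbb E\rho(x,X),\qquad F_n(x)=\frac1n\sum_{i=1}^n\rho(x,X_i),\qquad \delta=\delta_n=n^{-1/(2r-2)}.$$

**Theorem 2.** *Assume the following.*

- **(A1)** *Almost surely, $\rho(\cdot,X)$ is $L(X)$-Lipschitz on $K$ and differentiable at $0$ with gradient $\xi(X)$, where $\mathbb EL(X)^2<\infty$.*
- **(A2)** *$F(x)=F(0)+H(x)+o(|x|^r)$, where $H:\mathbb R^m\to\mathbb R$ is $C^1$ and strictly convex, and $H(tx)=t^rH(x)$ for $t\ge0$.*
- **(A3)** *The random points $x_n\in K$ satisfy $x_n=o_P(1)$ and $F_n(x_n)\le\min_KF_n+o_P(\delta^r)$.*

*Then $\nabla H$ is a homeomorphism of $\mathbb R^m$. With $G_n=n^{-1/2}\sum_{i\le n}(\xi(X_i)-\mathbb E\xi(X))$,*
$$x_n/\delta=(\nabla H)^{-1}(-G_n)+o_P(1),\qquad \sqrt n\,\nabla H(x_n)=-G_n+o_P(1).$$

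**Credit for the ingredients.** The replacement step (2) below is the contraction argument of Meir and Zhang [7], in the form given by Maurer [6, §5]. Lemma 3 is an inequality of the kind behind the Jain–Marcus theorem [4, 13], and Gaussian comparison is classical in that subject [5]. Weighted remainder conditions appear in Huber [3], Pollard [10] and [12, Theorem 3.2.16].

What I have not found elsewhere is their combination in Step 2. On the whole rescaled parameter set, the weighted remainder is Hölder-$\frac12$ with respect to a bounded time change of each coordinate, and its Hölder constant tends to zero.

## 2. Proof of Theorem 2

### Step 1. Comparison with Brownian motion

Let $\tau:\mathbb R\to[0,1]$ be continuous, and put $d(z,z')=\sum_{j=1}^m|\tau(z_j)-\tau(z'_j)|$.

**Lemma 3.** *Let $0\in S\subset\mathbb R^m$. Let $f$ be a random function on $S$ and $a\ge0$ a square-integrable random variable such that*
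$$f(0)=0,\qquad |f(z)-f(z')|\le a\sqrt{d(z,z')}\quad(z,z'\in S).$$
*Then independent copies $f_1,\dots,f_n$ of $f$ satisfy*
$$\mathbb E\sup_S\Big|\frac1{\sqrt n}\sum_{i=1}^n(f_i-\mathbb Ef)\Big|\le4m\sqrt{\mathbb Ea^2}.$$

*Proof.* By continuity and monotone convergence, we may assume that $S$ is finite. Take independent standard Brownian motions $W_1,\dots,W_m$ and set
$$B(z)=\sqrt{\pi/2}\,\sum_{j=1}^mW_j(\tau(z_j)).$$
Since $\mathbb E|\mathcal N(0,1)|=\sqrt{2/\pi}$,
$$\mathbb E|B(z)-B(z')|=\sqrt{d(z,z')},\qquad \mathbb E\max_SB\le m.\tag{1}$$
The second bound is the reflection inequality at finitely many times. After the first of these times at which $W_j$ exceeds $t\ge0$, its increment up to time $1$ is nonnegative with probability at least $\frac12$. Hence $\mathbb P(\max_{z\in S}W_j(\tau(z_j))>t)\le2\,\mathbb P(W_j(1)>t)$. Now integrate over $t\ge0$ and sum over $j$.

Let $g$ be a random function on $S$ with the same law as $-g$. Suppose that $|g(z)-g(z')|\le c\sqrt{d(z,z')}$, where $(g,c)$ is integrable and independent of $B$, and $c\ge0$. For every fixed $u:S\to\mathbb R$,
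$$\begin{aligned}
2\,\mathbb E\max(u+g)&=\mathbb E\max_{z,z'}\big[u(z)+u(z')+g(z)-g(z')\big]\\
&\le\mathbb E\max_{z,z'}\big[u(z)+u(z')+c\sqrt{d(z,z')}\big]\\
&\le\mathbb E\max_{z,z'}\big[u(z)+u(z')+c\,|B(z)-B(z')|\big]\\
&=2\,\mathbb E\max(u+cB).
\end{aligned}\tag{2}$$
The first line uses the symmetry of $g$. The third uses (1) and Jensen's inequality given $c$. For the last, drop the absolute value, since $z$ and $z'$ can be interchanged, and use the symmetry of $B$.

Now take mutually independent copies $(f_i,a_i)$ and $(f_i',a_i')$ of $(f,a)$, and $B_i$ of $B$. Put $g_i=f_i-f_i'$ and $c_i=a_i+a_i'$. Then
$$\mathbb E\max\Big|\sum_i(f_i-\mathbb Ef)\Big|\le\mathbb E\max\Big|\sum_ig_i\Big|\le2\,\mathbb E\max\sum_ig_i\le2\,\mathbb E\max\sum_ic_iB_i.$$
The first inequality is Jensen's. The second holds because $\sum_i g_i$ is symmetric and vanishes at $0$. The third applies (2) to each summand in turn, conditionally on the others.

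Given the $c_i$, the Gaussian process $\sum_ic_iB_i$ has the law of $(\sum_ic_i^2)^{1/2}B$. By (1), the right side is therefore at most $2m(n\,\mathbb Ec_1^2)^{1/2}\le4m(n\,\mathbb Ea^2)^{1/2}$. ∎

### Step 2. The weighted remainder

Write $L=L(X)$. By (A1), almost surely $|\xi(X)|\le L$, and the remainder
$$\Delta(x)=\rho(x,X)-\rho(0,X)-\langle\xi(X),x\rangle$$
is $2L$-Lipschitz, vanishes at $0$, and is $o(|x|)$. Define
$$f(z)=\frac{\Delta(\delta z)}{\delta\,(1+|z|)^r}\quad(z\in K/\delta),\qquad M_n=\max_{K/\delta}|f|.$$

*The function $f$ is small.* We have $|f(z)|\le2L(1+|z|)^{1-r}$, and $\Delta(\delta z)/\delta\to0$ uniformly on bounded sets. Since $r>1$, it follows that
$$M_n\le2L,\qquad M_n\to0\quad\text{almost surely}.\tag{3}$$

*The function $f$ is Lipschitz for $d$.* Let $\tau$ be the distribution function with density $\frac{r-1}2(1+|t|)^{-r}$. On each segment parallel to the $j$th axis, $f$ is Lipschitz, and almost everywhere on that segment
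$$|\partial_jf(z)|\le\frac{2L}{(1+|z|)^r}+\frac{2Lr|z|}{(1+|z|)^{r+1}}\le\frac{2(r+1)L}{(1+|z_j|)^r}=CL\,\tau'(z_j),$$
where $C=4(r+1)/(r-1)$. Changing one coordinate at a time within the cube gives $|f(z)-f(z')|\le CL\,d(z,z')$.

Multiply this bound by the trivial bound $|f(z)-f(z')|\le2M_n$:
$$|f(z)-f(z')|^2\le2CLM_n\,d(z,z').$$
Let $f_i$ be $f$ with $X_i$ in place of $X$, and put $Z_n=n^{-1/2}\sum_{i\le n}(f_i-\mathbb Ef)$. By Lemma 3, (3) and dominated convergence,
$$\mathbb E\max_{K/\delta}|Z_n|\le4m\sqrt{2C\,\mathbb E[LM_n]}\longrightarrow0.\tag{4}$$

Since $n^{-1/2}\delta=\delta^r$, the definitions give the identity
$$\frac{F_n(\delta z)-F_n(0)}{\delta^r}=\frac{F(\delta z)-F(0)}{\delta^r}+\langle G_n,z\rangle+(1+|z|)^rZ_n(z).$$
By (A2) and (4), any random points $v_n\in K/\delta$ with $\delta v_n=o_P(1)$ therefore satisfy
$$\frac{F_n(\delta v_n)-F_n(0)}{\delta^r}=H(v_n)+\langle G_n,v_n\rangle+o_P(1)\,(1+|v_n|)^r.\tag{5}$$
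The sequence $v_n$ need not be bounded in probability. This is why no preliminary rate is required.

### Step 3. Comparing two minimizers

For $z\ne0$, strict convexity gives $2^{-r}H(z)=H(z/2)<H(z)/2$, so $H(z)>0$. Thus $H(z)\ge\kappa|z|^r$ for some $\kappa>0$. For each $y$, the function $H-\langle y,\cdot\rangle$ therefore has a unique minimizer $w$, which is the unique solution of $\nabla H(w)=y$. Comparison with $0$ gives $\kappa|w|^{r-1}\le|y|$. So $\nabla H$ is a continuous bijection with locally bounded inverse, and hence a homeomorphism.

Set
$$z_n=x_n/\delta,\qquad w_n=(\nabla H)^{-1}(-G_n),\qquad s_n=1+|z_n|+|w_n|.$$
Since $\mathbb E|G_n|^2\le\mathbb EL^2$, we have $w_n=O_P(1)$. In particular, $\delta w_n\in K$ with probability tending to one. Consider
$$D(z,w)=H(z)-H(w)-\langle\nabla H(w),z-w\rangle.$$
This function is continuous, jointly homogeneous of degree $r$, and positive for $z\ne w$.

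Apply (5) at $z_n$ and at $w_n$, subtract, and use (A3). This gives $D(z_n,w_n)\le o_P(1)\,s_n^r$, that is,
$$D(z_n/s_n,\;w_n/s_n)=o_P(1).$$
For each $\varepsilon>0$, $D$ is bounded away from zero on the compact set $\{|z|\le1,\ |w|\le1,\ |z-w|\ge\varepsilon\}$. Hence
$$|z_n-w_n|=o_P(1)\,s_n\le o_P(1)\,\big(1+2|w_n|+|z_n-w_n|\big).$$
Absorbing the last term into the left side gives $z_n-w_n=o_P(1)$, which is the first assertion.

Finally, $\nabla H$ is homogeneous of degree $r-1$ and uniformly continuous on bounded sets. So
$$\sqrt n\,\nabla H(x_n)=\nabla H(z_n)=\nabla H(w_n)+o_P(1)=-G_n+o_P(1).\qquad∎$$

## 3. Proof of Theorem 1

Choose a cube $K\subset U$ centred at $0$.

- The Lipschitz bound in (E3) holds almost surely for all pairs in a countable dense subset of $K$ at once. By continuity it then holds for all pairs in $K$. This gives (A1).
- Since $0$ minimizes $F$, every $T_j$ is positive. So (A2) holds with $H(x)=\sum_jT_j|(Rx)_j|^r$.
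- With probability tending to one, $\mu_n\in\exp_\mu K$, and then $x_n$ minimizes $F_n$ on $K$. Setting $x_n=0$ otherwise gives (A3) and does not affect limit laws.

Here $\nabla H(x)=rR^\top T\psi(Rx)$, so Theorem 2 yields
$$\sqrt n\,\psi(Rx_n)=-r^{-1}T^{-1}RG_n+o_P(1).$$
The classical CLT gives $G_n\xrightarrow{d}\mathcal N(0,\Sigma)$, and hence the first limit. The left side equals $\psi(n^{1/(2r-2)}Rx_n)$, so applying the continuous map $\psi^{-1}$ gives the second. ∎

## 4. The two-smeary example on spheres

The proof of the main theorem is complete. Theorem 2 also gives the principal application in [1], the rate $n^{-1/6}$ on spheres, and corrects its limit law. The leading term in that example is a multiple of $|x|^4$, which satisfies (A2) but not (E4).

Let $m\ge2$ and $\mu\in\mathbb S^m$, and let $\tilde\rho$ be the squared geodesic distance. Put
$$\gamma=\frac{\sqrt\pi\,\Gamma(\frac{m+1}2)}{2\,\Gamma(\frac{m+2}2)},\qquad\alpha=\frac1{1+\gamma},\qquad b=\frac{\alpha\gamma(m-1)}{3(m+2)}.$$
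Let $X=\mu$ with probability $1-\alpha$. Otherwise let $X$ be uniform on the hemisphere $\{q:\langle q,\mu\rangle\le0\}$.

**Corollary 4.** *The unique Fréchet mean is $\mu$, and every measurable selection of sample means satisfies*
$$\sqrt n\,|x_n|^2x_n\xrightarrow{d}\mathcal N(0,\sigma^2I),\qquad\sigma^2=\frac{4\,\mathbb E\operatorname{dist}(\mu,X)^2}{mb^2}.$$

*Proof.* We first condense the computation of [1, Lemma 17]. By symmetry, the Fréchet function at $p$ depends only on $t=\operatorname{dist}(\mu,p)$. Call it $\Phi(t)$.

Project a uniform point of $\mathbb S^m$ onto a two-dimensional subspace containing $\mu$ and $p$. The projection has a uniform angle and an independent radius $h$, with $h^2\sim\operatorname{Beta}(1,\frac{m-1}2)$. Thus $\mathbb Eh=\gamma$, $\mathbb Eh^3=3\gamma/(m+2)$, and
$$\Phi(t)=(1-\alpha)t^2+\frac\alpha\pi\,\mathbb E\int_{\pi/2-t}^{3\pi/2-t}\arccos^2(h\cos\theta)\,d\theta.$$
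Using $\arccos^2s-\arccos^2(-s)=-2\pi\arcsin s$ and $1-\alpha=\alpha\,\mathbb Eh$, we get
$$\Phi'(t)=2\alpha\,\mathbb E\big[ht-\arcsin(h\sin t)\big].$$
For $0<t<\pi$ and $0<h<1$, strict convexity of $\arcsin$ on $[0,1]$ gives $\arcsin(h\sin t)<h\arcsin(\sin t)\le ht$. So $\Phi'>0$ on $(0,\pi)$, and $\mu$ is the unique mean. Taylor expansion gives
$$\Phi'(t)=\tfrac\alpha3\,\mathbb E[h-h^3]\,t^3+O(t^5)=bt^3+O(t^5).$$
Hence (A2) holds with $r=4$ and $H(x)=b|x|^4/4$.

The loss is $2\pi$-Lipschitz, both on the sphere and in the chart. Unless $X=-\mu$, it is differentiable at $0$ with $\xi(X)=-2\exp_\mu^{-1}X$. This gives (A1), and rotational symmetry gives $\Sigma=b^2\sigma^2I$.

By the strong law on a countable dense set and the common Lipschitz constant, the sample Fréchet functions converge uniformly on the sphere almost surely. So $\mu_n\to\mu$, which gives (A3) as in Section 3. Apply Theorem 2 with $\nabla H(x)=b|x|^2x$. ∎

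Thus $n^{1/6}x_n$ converges in law to a vector $V$ with density proportional to $|v|^{2m}e^{-|v|^6/(2\sigma^2)}$. This confirms the two-smeariness asserted in [1, Theorem 19].

That statement also asserts that the *componentwise* cubes have a Gaussian limit of full rank. If so, $V$ would have a continuous density vanishing on the coordinate hyperplanes, which contradicts the formula above for $m\ge2$. The componentwise cube must therefore be replaced by $|x_n|^2x_n$.
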